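\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Global synchronization of Mixmaster spatial points\\
at arbitrarily weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cotsakis proposed that Mixmaster spatial points synchronize towards the singularity once their coupling exceeds a threshold, estimated as $0.225$. We prove that the critical coupling is zero. Every vacuum Bianchi IX transmitter that is not of Taub type synchronizes every finite network of receivers that it can reach. It does so exponentially fast, from every initial state, and however weak the couplings are. With two-way coupling we prove local exponential synchronization at every positive strength. For a receiver closed by the Hamiltonian constraint, we show that a coupling fading like $c/|\tau|$ synchronizes if and only if $c>1$.
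\end{abstract}

\noindent\textbf{Keywords:} cosmological singularity; Mixmaster dynamics; chaotic synchronization

\section{Introduction}

Barrow \cite{barrow} conjectured that the Mixmaster oscillations of different regions may lock together near the singularity. Cotsakis \cite{c1,c2} modelled this by the transmitter--receiver scheme of Pecora and Carroll \cite{pc}, in which one point supplies its curvature variables and another reconstructs the shear. By linearizing about the synchronous state, he argued that a linear shear coupling $\alpha$ produces synchronization (`sync') when $\alpha>\lambda/2\approx0.225$, where $\lambda$ is a numerical Lyapunov exponent. We know of no later improvement of this criterion.

Here we prove that no positive threshold is needed. For one-way transmission the result is global. It covers all initial states of the receivers, all finite networks rooted at the transmitter, and all Bianchi IX transmitters except the non-oscillating Taub solutions (Theorem \ref{global}). For the two-way coupling of \cite{c1,c2}, and for points that keep their own curvature variables, we prove a local result (Theorem \ref{local}). We then find how fast the coupling may fade (Theorem \ref{fade}).

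The rule $\alpha_c=\lambda/2$ goes back to Fujisaka and Yamada \cite{fy}. Numerical work has long suggested that the Mixmaster flow has no positive exponent in time variables of the kind used here \cite{hobill,ff}, so a vanishing local threshold is plausible. The global result does not follow from Lyapunov exponents, and it is false for a Kasner transmitter. Between bounces the receivers form a network of Stuart--Landau oscillators. Weakly coupled networks of this kind can have non-synchronous states, and confinement to a half-plane is a familiar sufficient condition for sync; see \cite{ppr} and its references. Our main observation is that the Mixmaster dynamics creates this confinement by itself. A sufficiently deep bounce sweeps all receivers into one half-plane, and every oscillating solution keeps performing such bounces.

\section{Evolution of a Mixmaster point}

We use the Hubble-normalized variables $N=(N_1,N_2,N_3)$ and $\Sigma=(\Sigma_+,\Sigma_-)$ of \cite{wh}. A dot denotes $d/ds$, where $s=-\tau$, so the singularity is at $s=+\infty$. Put
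\[
e_1=(1,0),\qquad e_2=(-\tfrac12,-\tfrac{\sqrt3}2),\qquad e_3=(-\tfrac12,\tfrac{\sqrt3}2),
\]
and, for $\{i,j,k\}=\{1,2,3\}$,
\begin{gather*}
U_i=N_i(N_i-N_j-N_k),\qquad K=\tfrac34\sum U_i,\qquad S=-\sum U_ie_i,\\
g_i(\Sigma)=4e_i\cdot\Sigma-2|\Sigma|^2,\qquad F(\Sigma)=2(1-|\Sigma|^2)\Sigma .
\end{gather*}
The vacuum equations and their constraint are
\begin{equation}\label{wh}
\dot N_i=g_i(\Sigma)N_i,\qquad \dot\Sigma=F(\Sigma)+3S(N),\qquad |\Sigma|^2+K(N)=1 .
\end{equation}
These are the equations of \cite{c1,c2}, with $q=2|\Sigma|^2$, except that the coefficient $3/4$ in $K$ is misprinted there as $3/2$. Permutations of the $N_i$, combined with the corresponding isometries of the shear plane, are symmetries.

Type IX means that all $N_i>0$. Such a solution is of Taub type if $N_2=N_3$ and $\Sigma_-=0$, up to symmetry. We call every other type IX solution a \emph{Mixmaster solution}. The special points of the Kasner circle $\{N=0,\ |\Sigma|=1\}$ are the three points $-e_i$. Let $P=\max_{i<j}N_iN_j$. We use the following result of Ringstr\"om \cite{ring}; see also \cite{hu}.

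\begin{quote}
(R) A Mixmaster solution exists for all $s\ge0$ and satisfies $P\to0$ as $s\to\infty$. Its limit set $\mathcal L$ as $s\to\infty$ contains a non-special Kasner point.
\end{quote}
The constraint then shows that the solution is bounded.

The part of the constraint surface where $P=0$ consists of Kasner points and type II orbits, or \emph{bounces}. On a bounce with $N_1>0$,
\begin{equation}\label{II}
K=\tfrac34N_1^2,\qquad 3S=-4Ke_1,\qquad \dot\Sigma=2K(\Sigma-2e_1).
\end{equation}
Thus $\Sigma$ crosses the unit disc along a line $|\Sigma_-|=m(2-\Sigma_+)$, with $\Sigma_+$ decreasing. We call the bounce \emph{deep} if $m^2\le1/15$, and likewise for the other two walls.

\begin{lemma}\label{deep}
The limit set of every Mixmaster solution contains a deep bounce.
\end{lemma}

\begin{proof}
We first recall why $\mathcal L$ contains the bounce leaving any of its non-special Kasner points (cf.\ \cite{ring}). By symmetry, the point has $\Sigma_+>1/2$. Near it, $N_1$ grows exponentially, $N_2$ and $N_3$ decay exponentially, and $\dot\Sigma=O(|N|^2)$. Follow the solution from closer and closer approaches until $N_1$ reaches a small value $\eta$. This gives a point of $\mathcal L$ on a bounce that starts within $O(\eta^2)$ of the given point. Let $\eta\to0$ and use that $\mathcal L$ is closed and invariant.

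The starting point and the slope of the bounce are given in terms of the Kasner parameter $u\in[1,\infty)$ by
\[
\Sigma=\frac{\bigl(1+4u+u^2,\ \pm\sqrt3\,(u^2-1)\bigr)}{2(1+u+u^2)},
\qquad m=\frac{u^2-1}{\sqrt3\,(u^2+1)} .
\]
So the bounce is deep exactly when $u\le u_*=(1+\sqrt5)/2$. The endpoint has parameter $u-1$ if $u\ge2$, and $1/(u-1)$ if $1<u<2$ \cite{bkl}. Starting from the point given by (R), we reach $u\in[1,2)$ after finitely many steps. If then $u>u_*$, the next value lies in $(1,u_*)$.
\end{proof}

Two-way coupling perturbs the transmitter, so we also consider
\begin{equation}\label{forced}
\dot N_i=(g_i(\Sigma)+h_i)N_i,\qquad \dot\Sigma=F(\Sigma)+3S(N)+f,\qquad N_i>0,
\end{equation}
with continuous forcing terms $f(s),h(s)$. The constraint defect $\chi=1-|\Sigma|^2-K$ satisfies
\begin{gather}
|\Sigma|^2+\tfrac34|N|^2=1-\chi+\tfrac32\sum_{i<j}N_iN_j,\label{size}\\
\dot\chi=-4|\Sigma|^2\chi-2\Sigma\cdot f-\tfrac32\sum U_ih_i .\label{chi}
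\end{gather}
The next lemma says that bounces take up a small fraction of the time.

\begin{lemma}\label{rare}
For every $\theta>0$ there is $\delta_1\in(0,1/100]$ with the following property. If a solution of \eqref{forced} has $P,\ |\chi|,\ |f|+|h|\le\delta_1$ on $[s',s]$, then
\begin{equation}\label{avg}
\int_{s'}^s|N|^2\le\theta(s-s')+1 .
\end{equation}
In particular, \eqref{avg} holds along a Mixmaster solution for all $s\ge s'$ once $s'$ is large.
\end{lemma}

\begin{proof}
On the bounce \eqref{II}, the distance $|\Sigma-2e_1|$ stays in $[1,3]$ and has logarithmic derivative $2K$. Hence $\int|N|^2\le\frac23\log3<1$ on every orbit of \eqref{wh} with $P=0$.

For small $\delta_1$, every time interval of length at most $1/\theta$ therefore has $\int|N|^2\le1$. Otherwise, let $\delta_1\to0$. The trajectories are bounded by \eqref{size}, and the Arzel\`a--Ascoli theorem gives an orbit segment of \eqref{wh} with $P=0$ and $\int|N|^2\ge1$. Finally, cover $[s',s]$ by $\lceil\theta(s-s')\rceil$ such intervals.
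\end{proof}

\section{The sync problem}

Take spatial points labelled $0,\dots,n$, with shears $\Pi_0=\Sigma,\Pi_1,\dots,\Pi_n$. Let $a_{jl}\ge0$ be the constant strength with which point $l$ acts on point $j$. We always assume that every point can be reached from point $0$ along a chain of positive couplings. Following \cite{c1,c2}, all points use the curvature variables of point $0$:
\begin{equation}\label{shared}
\dot N_i=g_i(\Sigma)N_i,\qquad
\dot\Pi_j=F(\Pi_j)+3S(N)+\sum_{l=0}^na_{jl}(\Pi_l-\Pi_j),\quad 0\le j\le n .
\end{equation}
The coupling is \emph{one-way} if all $a_{0l}=0$. Point $0$ is then an exact Einstein solution, while the receivers may still interact among themselves. The linearly coupled pair of \cite{c1,c2} is the case $n=1$, $a_{01}=a_{10}=\alpha$. Those papers write the coupling with $\tau$-derivatives. Since sync is required as $\tau\to-\infty$, we give it the sign that attracts in that direction.

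We also allow each point to have its own state $X_j=(N^j,\Pi_j)$. With $\mathcal F$ the vector field in \eqref{wh}, the equations are then
\begin{equation}\label{own}
\dot X_j=\mathcal F(X_j)+\sum_{l=0}^na_{jl}(X_l-X_j),\quad 0\le j\le n .
\end{equation}

The sync errors are $\Omega_j=\Sigma-\Pi_j$, with $\Omega_0=0$. The coupling contributes $-L\Omega$ to $\dot\Omega$, where
\[
(L\Omega)_j=\sum_la_{jl}(\Omega_j-\Omega_l)+\sum_la_{0l}\Omega_l,\qquad 1\le j\le n .
\]
The matrix $L$ is the graph Laplacian acting modulo constant vectors. By the reachability assumption, all its eigenvalues have positive real part \cite{rb}. Let $\gamma>0$ be the least of these real parts.

\begin{theorem}\label{global}
In \eqref{shared}, let the coupling be one-way and let $(N,\Sigma)$ be any Mixmaster solution. For every initial state $(\Pi_1,\dots,\Pi_n)(0)\in\mathbb R^{2n}$, the solution exists for all $s\ge0$ and
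\[
\max_j|\Omega_j(s)|=O(e^{-\nu s})\qquad\text{for every }\nu<\gamma .
\]
\end{theorem}

\begin{theorem}\label{local}
Consider \eqref{shared} or \eqref{own}, without assuming one-way coupling, and let $0<\nu<\gamma$. Every synchronous initial state whose common value lies on a Mixmaster solution has a neighbourhood with the following property. Each solution starting in it exists for all $s\ge0$, the states of any two points differ by $O(e^{-\nu s})$, and the constraint defects decay exponentially.
\end{theorem}

For the pair of \cite{c1,c2} we have $\gamma=2\alpha$. Thus the condition $\alpha>0.225$ is replaced by $\alpha>0$, and the rate $2\alpha-\lambda$ by any rate below $2\alpha$.

Theorem \ref{global} depends on the oscillations. Take a constant Kasner transmitter and one receiver with $a_{10}=k$. On the line $\Pi_1=x\Sigma$ we find $\dot x=(1-x)(2x^2+2x+k)$. So for every $k\le1/2$ there are receivers that never synchronize.

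\section{Global sync}

We prove Theorem \ref{global} in four steps. The first three show that the receivers come arbitrarily close to the transmitter. The fourth shows that they are then captured.

\paragraph{Step 1: bounds.}
Let $r=\max_{j\ge1}|\Pi_j|$. When $r\ge|\Sigma|$, the coupling cannot increase the largest norm, so the upper right derivative obeys
\begin{equation}\label{radius}
\dot r\le2(1-r^2)r+3|S| .
\end{equation}
Hence the joint solution $(N,\Sigma,\Pi_1,\dots,\Pi_n)$ is global and bounded. Its limit set $\mathcal W$ is compact and invariant, and projects onto $\mathcal L$. By Lemma \ref{deep}, $\mathcal W$ contains a bounded trajectory, defined for all $s\in\mathbb R$, whose transmitter part is a deep bounce. By symmetry we take this bounce to be \eqref{II}.

Along this trajectory $|\Sigma|\le1$, and $S\to0$ as $s\to-\infty$. It follows that
\begin{equation}\label{start}
\limsup_{s\to-\infty}r\le1 .
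\end{equation}
Indeed, if $r>1+\eta$ at a sufficiently early time, then \eqref{radius} forces $r$ to grow without bound backwards in time. By the same argument, a bounded trajectory on $\mathbb R$ with a constant Kasner transmitter has $r\le1$ at all times.

\paragraph{Step 2: a deep bounce sweeps the receivers into a half-plane.}
On the trajectory just found, put $\sigma=\Sigma_+$, and let $x_j$ be the $+$ component of $\Pi_j$, so that $x_0=\sigma$. By \eqref{II},
\begin{equation}\label{xj}
\dot\sigma=-2K(2-\sigma),\qquad
\dot x_j=2(1-|\Pi_j|^2)x_j-4K+\sum_la_{jl}(x_l-x_j).
\end{equation}
Since the bounce is deep,
\[
K=1-\sigma^2-m^2(2-\sigma)^2\ge K_*(\sigma):=\frac{11+4\sigma-16\sigma^2}{15}.
\]
Now $K_*>0$ on $[-1/\sqrt2,\,9/10]$, while $K$ vanishes at both ends of the bounce. So $\sigma$ decreases from a value above $9/10$ to a value $\sigma_*<-1/\sqrt2$.

We use the moving barrier
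\[
B=\tfrac23\sigma+\tfrac25 .
\]
It satisfies $B>\sigma$, starts above $1$, and vanishes at the finite time $s_*$ when $\sigma=-3/5$. We claim that
\begin{equation}\label{key}
(1-B^2)B<K\bigl(B+\tfrac4{15}\bigr)\qquad\text{whenever }B\ge0 .
\end{equation}
For $B\ge1$ this is clear, since $K>0$. For $0\le B\le1$, substituting $\sigma=\frac32B-\frac35$ gives
\[
K_*=\tfrac{12}5B(1-B)+\frac{71-30B}{375}\ge\tfrac{12}5B(1-B)+\tfrac1{10}.
\]
Consequently
\[
K\bigl(B+\tfrac4{15}\bigr)-(1-B^2)B
\ge B(1-B)\bigl(\tfrac75B-\tfrac9{25}\bigr)+\tfrac2{75}
\ge-\tfrac{81}{3500}+\tfrac2{75}>0,
\]
where we used $B(\frac9{25}-\frac75B)\le\frac{81}{3500}$. This proves \eqref{key}.

By \eqref{start}, all $x_j<B$ at sufficiently early times. Suppose that there is a first time $s\le s_*$ at which some $x_j=B$. The coupling term in \eqref{xj} is then nonpositive, and $|\Pi_j|^2\ge B^2$. Hence
\[
\frac d{ds}(x_j-B)\le2(1-B^2)B-4K+\tfrac43K(2-\sigma)
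=2\Bigl[(1-B^2)B-K\bigl(B+\tfrac4{15}\bigr)\Bigr]<0 .
\]
This is impossible at a first contact. So all $x_j(s_*)<0$.

After $s_*$ we have $x_0<0$, and a first return of some $x_j$ to zero would have $\dot x_j\le-4K<0$. This too is impossible. Thus all $x_j<0$ for $s\ge s_*$, whatever the coupling strengths.

\paragraph{Step 3: the half-plane forces sync in the next Kasner epoch.}
Let $\Sigma_*$ be the endpoint of the bounce. The limit set of the trajectory of Step 2 is contained in $\mathcal W$. It therefore supplies a trajectory in $\mathcal W$ such that, for all $s\in\mathbb R$,
\[
N=0,\qquad\Sigma=\Sigma_*,\qquad x_j\le0,\qquad|\Pi_j|\le1 .
\]
For a unit vector $v$, this trajectory has the following property:
\begin{equation}\label{cap}
v\cdot\Pi_j\ge0\ \text{ for all }j\ge1,\ s\in\mathbb R
\quad\Longrightarrow\quad
v\cdot\Pi_j\ge v\cdot\Sigma_*\ \text{ for all }j,\ s .
\end{equation}
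To see this, put $y_j=v\cdot(\Pi_j-\Sigma_*)$. The hypothesis gives $v\cdot F(\Pi_j)\ge0$, so $\dot y\ge-Ly$ componentwise. For one-way coupling the off-diagonal entries of $-L$ are nonnegative, so $e^{-Lt}$ has nonnegative entries for $t\ge0$. Thus $y(s)\ge e^{-L(s-s')}y(s')$. The right side tends to zero as $s'\to-\infty$, which proves \eqref{cap}.

Apply \eqref{cap} with $v=-e_1$. It gives $-x_j\ge-\sigma_*>1/\sqrt2$. So $\Sigma_*$ and every $\Pi_j$ make an angle less than $\pi/4$ with $-e_1$, and therefore $\Sigma_*\cdot\Pi_j>0$. Now apply \eqref{cap} with $v=\Sigma_*$. It gives $\Sigma_*\cdot\Pi_j\ge1$, whence $\Pi_j=\Sigma_*$.

We have shown that $\mathcal W$ contains a synchronous point. For the original solution this means that
\begin{equation}\label{liminf}
\liminf_{s\to\infty}\ \max_j|\Omega_j(s)|=0 .
\end{equation}

\paragraph{Step 4: capture.}
Fix $0<\nu<\gamma_1<\gamma$. Choose an inner product on $\mathbb R^n$ with $\langle Ly,y\rangle\ge\gamma_1\langle y,y\rangle$. Its tensor product with the Euclidean inner product defines a norm $\|\Omega\|$. We have
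\[
\dot\Omega_j=DF(\Sigma)\Omega_j-(L\Omega)_j+O(|\Omega_j|^2),\qquad
DF(\Sigma)=2(1-|\Sigma|^2)I-4\Sigma\Sigma^{T}.
\]
The matrix $DF(\Sigma)$ is symmetric and the same for all $j$. So, while $\|\Omega\|\le1$,
\begin{equation}\label{norm}
\frac d{ds}\|\Omega\|\le\bigl(2(1-|\Sigma|^2)-\gamma_1+C\|\Omega\|\bigr)\|\Omega\| .
\end{equation}
Also $2(1-|\Sigma|^2)=2K\le\frac32|N|^2$. Use Lemma \ref{rare} with $\theta=(\gamma_1-\nu)/3$. For large $s'$ we obtain
\[
\|\Omega(s)\|\le e^{3/2}\,\|\Omega(s')\|\,e^{-\nu(s-s')}
\]
as long as $\|\Omega\|\le r_0:=\min\{1,(\gamma_1-\nu)/(2C)\}$. The radius $r_0$ does not depend on $s'$. By \eqref{liminf} there is a large $s'$ with $\|\Omega(s')\|<e^{-3/2}r_0$, and the estimate then holds for all $s\ge s'$. This proves Theorem \ref{global}. \qed

\section{Lyapunov function sync for two-way coupling}

When point $0$ feels the other points, it no longer solves \eqref{wh}, and (R) does not apply to it. We must show that it stays near the Mixmaster attractor. The function $\Phi$ below does this. It replaces, in closed form, the averaging over oscillations used in \cite{ring}.

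\begin{lemma}\label{trap}
Let $\theta\in(0,1/2]$ and $\kappa\in(0,1]$. For all sufficiently small $\delta>0$ the following holds. Suppose that a solution of \eqref{forced} on $[0,T)$ has $P(0),|\chi(0)|\le\delta$ and $|f|+|h|\le\delta e^{-\kappa s}$. Then \eqref{avg} holds on $[0,T)$, and
\[
P\le4\delta,\qquad|\chi|\le C\delta e^{-\kappa s},
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Take $\delta_1$ from Lemma \ref{rare}, and work on the maximal initial interval where $P,|\chi|\le\delta_1$. For small $\delta$ the asserted bounds are strictly better than these, so it suffices to prove them on that interval.

There \eqref{avg} holds, and \eqref{size} gives $|\Sigma|\le1.1$ and an absolute bound on $N$. From $|\Sigma|^2\ge0.99-\frac34|N|^2$ we get
\[
\int_{s'}^s|\Sigma|^2\ge\tfrac12(s-s')-1 .
\]
The bound on $\chi$ now follows from \eqref{chi}. Since $\sum g_i=-6|\Sigma|^2$, we also get
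\begin{equation}\label{triple}
N_1N_2N_3\le C\delta^{3/2}e^{-3s}.
\end{equation}

By symmetry it remains to bound $N_2N_3$. Put
\[
b=1-|\Sigma|^2,\quad\epsilon=1+\Sigma_+,\quad t=\frac{N_2-N_3}{N_2+N_3},\quad z=t\Sigma_-,\quad
\Phi=\log(N_2N_3)-\frac z{\sqrt3}.
\]
Write $E$ for any term of size $O(N_1+|\chi|+|f|+|h|)$. Then
\[
b=\tfrac34(N_2-N_3)^2+E,\qquad 3S_-t=2\sqrt3\,b+E,\qquad\dot t=-2\sqrt3\,\Sigma_-(1-t^2)+E .
\]
It follows that
\begin{align*}
\dot z&=2bz+2\sqrt3\,b-2\sqrt3\,(\Sigma_-^2-z^2)+E,\\
\frac d{ds}\log(N_2N_3)&=-4\Sigma_+-4|\Sigma|^2+E=2b-2\Sigma_-^2-2\epsilon^2+E .
\end{align*}
We have $b=2\epsilon-\epsilon^2-\Sigma_-^2\le2\epsilon$ and $b\ge-|E|$, so $b^2\le4\epsilon^2+|E|$. Therefore
\[
\dot\Phi=-2\epsilon^2-2z^2-\tfrac2{\sqrt3}bz+E\le-2\epsilon^2+\tfrac16b^2+E\le|E| .
\]
Consider a time interval that starts with $N_2N_3=\delta$ and on which $N_2N_3\ge\delta$. By \eqref{triple}, $N_1\le C\delta^{1/2}e^{-3s}$ there, so $\int|E|\le C\delta^{1/2}/\kappa$. Since $|z|\le1.1$,
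\[
\log\frac{N_2N_3}\delta\le\frac{2.2}{\sqrt3}+\frac{C\delta^{1/2}}\kappa<\log4
\]
for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We treat \eqref{own}. The proof for \eqref{shared} is the same with $\rho=0$ below. Write $(N,\Sigma)=X_0$, and measure the curvature errors relatively, by $\rho_{j,i}=1-N^j_i/N_i$. Then $X_0$ solves \eqref{forced} with
\[
f=-\sum_la_{0l}\Omega_l,\qquad h_i=-\sum_la_{0l}\rho_{l,i}.
\]
Suppose that $\Omega$ and $\rho$ are small and that \eqref{size} bounds $X_0$. Differentiation gives
\begin{align*}
\dot\rho_j&=-(L\rho)_j+O(|\Omega|+|\rho|^2),\\
\dot\Omega_j&=DF(\Sigma)\Omega_j-(L\Omega)_j+O(|N|^2|\rho|+|\Omega|^2).
\end{align*}
Choose $\gamma_1$ and the norms as in Step 4, and let $V=\|\Omega\|+\mu\|\rho\|$ with $0<\mu\le1$. Using $2(1-|\Sigma|^2)\le\frac32|N|^2+2|\chi|$, we obtain, for $V\le\mu$,
\begin{equation}\label{V}
\dot V\le\Bigl(-\gamma_1+C\mu+\frac C\mu|N|^2+2|\chi|+\frac C\mu V\Bigr)V .
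\end{equation}
Here $C$ depends only on the network and on the inner product.

Choose $\mu$, and then $\theta\le1/2$, so that $C\mu+C\theta/\mu\le\gamma_1-\nu$. Put $\kappa=\min(\nu,1)$ and $A=2e^{C/\mu+2}$. Take $\delta$ as in Lemma \ref{trap}, small enough that its bound on $\chi$ gives $\int2|\chi|\le1$.

Suppose that initially $P,|\chi|\le\delta$ and $V\le\eta$. Consider the maximal interval on which $V\le A\eta e^{-\nu s}$. If $\eta$ is small, then on this interval
\[
V\le\mu,\qquad|f|+|h|\le\delta e^{-\kappa s},\qquad\frac C\mu\int V\le1 .
\]
So Lemma \ref{trap} applies, and integrating \eqref{V} gives $V\le\frac12A\eta e^{-\nu s}$. The interval is therefore $[0,\infty)$. This gives the stated decay of the differences, and Lemma \ref{trap} then gives the decay of the constraint defects.

Finally, by (R), a synchronous Mixmaster solution has $P<\delta$ and $\chi=V=0$ at some finite time. By continuous dependence, all solutions with nearby initial states meet the above conditions at that time.
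\end{proof}

\section{Sync with fading coupling}

A receiver with the transmitter's curvature can use the constraint to replace $1-|\Pi|^2$ by $K(N)$. In \cite{c1,c2} this replacement arises from the assumption that the two shears have equal magnitude. With a time-dependent one-way coupling $k(s)$, the receiver is then
\begin{equation}\label{closed}
\dot\Pi=2K(N)\Pi+3S(N)+k(s)(\Sigma-\Pi).
\end{equation}
Its error is exactly
\begin{equation}\label{exact}
\Omega(s)=\Omega(0)\,w(s)\exp\Bigl(-\int_0^sk\Bigr),\qquad w(s)=\exp\int_0^s2K .
\end{equation}
Up to a constant factor, $1/w$ is Misner's Hamiltonian $He^{3\tau}$, where $H$ is the Hubble scalar. Misner's heuristic averaging over bounces \cite{misner} suggests that $w$ grows like $s$. We prove a form of this law for every Mixmaster solution, including those with arbitrarily long Kasner eras.

\begin{theorem}\label{fade}
Along every Mixmaster solution, $w(s)\to\infty$, and
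\begin{equation}\label{law}
\limsup_{s\to\infty}\frac{w(s)}s>0,\qquad w(s)=O\bigl(s(\log s)^4\bigr).
\end{equation}
Hence, for $k(s)=c/(1+s)$ and $\Omega(0)\ne0$, the receiver \eqref{closed} synchronizes if and only if $c>1$.
\end{theorem}

\begin{proof}
The last assertion follows from \eqref{exact} and \eqref{law}. Below, $s$ is large and constants may depend on the solution.

\emph{Preliminary bounds.} By Lemma \ref{rare} and (R), $\int_0^s|\Sigma|^2=s+o(s)$. Thus $N_1N_2N_3=e^{-6s+o(s)}$. At any given time, label the variables so that $N_1\le N_2\le N_3$. Then $(N_1N_3)^2\le N_3\cdot N_1N_2N_3$, so
\[
N_1N_3=O(e^{-2s}),\qquad U_1=O(e^{-2s}),\qquad K=\tfrac34(N_3-N_2)^2+O(e^{-2s}).
\]
In particular $K\ge-Ce^{-2s}$, so $\Lambda:=\log w$ is nondecreasing up to an integrable error. Put $\epsilon_i=1+e_i\cdot\Sigma$. Equations \eqref{wh} give
\begin{equation}\label{eps}
\sum\epsilon_i=3,\qquad\epsilon_i\ge\tfrac12K\ge-Ce^{-2s},\qquad
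\dot\epsilon_i=2K\epsilon_i-\tfrac92U_i,\qquad\sum g_i\epsilon_i=0 .
\end{equation}

\emph{An almost monotone function.} Choose $R$ so large that $\ell_i=\log(R/N_i)\ge1$ for all $s\ge0$. Then $\ell_i=O(s)$ and $\ell_1\ge s$. Define
\[
G=\sum\ell_i\epsilon_i=O(s).
\]
This function does not depend on the labelling. It is a Hubble-normalized version of the dilation momentum used in cosmological billiards \cite{dhn}. By \eqref{eps},
\[
\dot G=2KG-\tfrac92\sum\ell_iU_i,\qquad
\sum\ell_iU_i=(N_3-N_2)(N_3\ell_3-N_2\ell_2)+O(e^{-s}).
\]
The function $x\log(R/x)$ increases for $x\le R/e$, and $\ell_2\ge\ell_3$. Hence
\[
0\le N_3\ell_3-N_2\ell_2\le(N_3-N_2)\ell_3,
\]
and so
\begin{equation}\label{G}
2K(G-3\ell_3)-Ce^{-s}\le\dot G\le2KG+Ce^{-s}.
\end{equation}
Since $G-3\ell_3=\sum(\ell_i-\ell_3)\epsilon_i\ge-Cse^{-2s}$, we also have $\dot G\ge-Ce^{-s}$.

Call a time \emph{regular} if $\epsilon_i\ge1/4$ for some index $i$ at which $N_i$ is smallest. Regular times form a closed set. If $s_1$ is a large regular time, then $G(s_1)\ge s_1/4-o(1)$, and therefore
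\begin{equation}\label{reg}
G(s)\ge s_1/5\qquad\text{for all }s\ge s_1 .
\end{equation}
There are arbitrarily large regular times. Indeed, a deep bounce passes within distance $2m/\sqrt{1+m^2}\le1/2$ of $\Sigma=0$, and there all $\epsilon_i\ge1/2$. Lemma \ref{deep} now applies.

\emph{Lower bound.} The right inequality in \eqref{G} gives $\frac d{ds}(G/w)\le Ce^{-s}$, so $G\le Cw$. With \eqref{reg}, this proves both $w\to\infty$ and the first part of \eqref{law}.

\emph{Upper bound.} Fix a large $T$ and put $s_0=(\log T)^2$. Let $s_1$ be the first regular time in $[s_0,T]$, or $s_1=T$ if there is none.

At late times at most one $\epsilon_i$ is below $1/4$, because $\epsilon_i+\epsilon_j\ge2-|\Sigma|$. So on $[s_0,s_1)$ the index of the smallest $N_i$ is unique, and hence constant. Call it $1$. The function $Y=\epsilon_1+1/s_1$ lies between $1/(2s_1)$ and $1$ there. By \eqref{eps},
\[
\dot Y=2KY-\frac{2K}{s_1}+O(e^{-2s}),\qquad2K\le4Y .
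\]
Therefore $2K\le\dot Y/Y+4/s_1+Cs_1e^{-2s}$. Integration gives
\begin{equation}\label{first}
\Lambda(s_1)-\Lambda(s_0)\le\log s_1+C .
\end{equation}

If $s_1<T$, then \eqref{reg} gives $G\ge(\log T)^2/5$ on $[s_1,T]$. At times when $\ell_3\le\log T$, we use the left inequality in \eqref{G}, with $3\ell_3/G\le15/\log T$. At all other times $|K|\le CN_3^2\le C/T^2$, and we use $\dot G\ge-Ce^{-s}$. In both cases
\[
\Bigl(1-\frac{15}{\log T}\Bigr)2K\le\frac{\dot G}G+Ce^{-s}+\frac C{T^2}.
\]
Since $G(T)/G(s_1)\le CT/s_1$, integration gives $\Lambda(T)-\Lambda(s_1)\le\log(T/s_1)+C$. Adding \eqref{first}, we find
\[
\Lambda(T)\le\Lambda\bigl((\log T)^2\bigr)+\log T+C\qquad\text{for all large }T .
\]
Start from the trivial bound $\Lambda(T)\le2T$ and apply this inequality three times. We obtain in turn
\[
\Lambda(T)\le3(\log T)^2,\qquad\Lambda(T)\le2\log T,\qquad\Lambda(T)\le\log T+4\log\log T+C .
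\]
The last bound completes the proof of \eqref{law}.
\end{proof}

Setting $k=0$ in \eqref{exact} shows that a nonzero error grows without bound towards the singularity. This corrects the zero-coupling conclusion of \cite{c1,c2}, which is drawn from the same error equation. The Lyapunov function used there decreases, where $q<2$, in the direction away from the singularity.

Theorem \ref{fade} also sharpens Theorem \ref{global} for a single receiver with $a_{10}=k>0$. In that case \eqref{norm} holds with $\gamma_1=k$, and $\int|\Omega|<\infty$. Hence, for every initial state,
\[
|\Omega(s)|=O\bigl(s(\log s)^4e^{-ks}\bigr).
\]

\section{Physical meaning of the results}

Bounces play two roles in Mixmaster sync. They separate nearby receivers, but the cumulative amplification grows at most about linearly in $|\tau|$, and any constant coupling overcomes it. The deep ones also remove the non-synchronous configurations that could survive a Kasner epoch. For one-way transmission, the strengths of the couplings and the shape of the network therefore affect the speed of sync, but not whether it occurs. The synchronized receivers asymptotically reproduce the shear of the transmitter, and with it its sequence of Kasner epochs.

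The couplings are phenomenological, as in \cite{barrow,c1,c2}. We have not derived them from the inhomogeneous Einstein equations. Almost every vacuum Bianchi IX solution has particle horizons \cite{brehm}, so a physical interaction between distinct points should be expected to fade. For the receiver \eqref{closed}, Theorem \ref{fade} identifies $1/|\tau|$ as the borderline that such an interaction must beat.

Three cases are not settled here: global sync under two-way coupling, coupling through the shear alone when the curvatures evolve independently, and the nonlinear receiver of \eqref{shared} at exactly zero coupling.

\end{document}
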